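\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{remark}[lemma]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\ha}{\frac12}
\newcommand{\tha}{\frac32}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\wH}{\widetilde H}

\begin{document}
\title{Segregated Boundary-Domain Integral Equations for BVPs\\
with a Sobolev Multiplier Coefficient on Lipschitz Domains}
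\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Segregated boundary-domain integral equations (BDIEs) for the Dirichlet and Neumann problems for the operator $\nabla\cdot a\nabla$ on a bounded Lipschitz domain are studied in $H^s(\Omega)$, $\ha<s<\tha$. The coefficient $a$ is bounded and uniformly positive. The BDIE systems can be posed in these spaces for arbitrary data exactly when $a$ is a multiplier in $H^s(\Omega)$. For $1\le s<\tha$ this necessary condition is shown to be sufficient for invertibility of the BDIE operators (stabilised, in the Neumann case), with no continuity or smallness assumption. For each $s<1$ it is not sufficient, and the null-spaces can have infinite dimension. In that range invertibility is proved for multipliers with vanishing mean oscillation, and for all multipliers whose contrast is below a critical value. The critical contrast exceeds one and has the exact order $(1-s)^{-2}$.
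\end{abstract}

\section{Introduction}

An explicit fundamental solution is seldom available for the diffusion operator $Au=\nabla\cdot(a\nabla u)$ with a variable coefficient. A parametrix is always at hand, and it turns a boundary value problem (BVP) into a system of boundary-domain integral equations (BDIEs). One then needs to know for which coefficients the system is equivalent to the BVP and its operator is invertible.

For smooth coefficients and boundaries this was settled by Chkadua, Mikhailov and Natroshvili \cite{CMN}. Mikhailov \cite{Mik} treated the Dirichlet and Neumann problems on Lipschitz domains in $H^s(\Omega)$, $\ha<s<\tha$, with general right-hand sides. Four of the systems in \cite{Mik}, named (D1), (D2$_\Delta$), (N1$_\Delta$) and (N2), are designed for coefficients of low smoothness. Their operators are shown there to be Fredholm for $a\in C_+^s(\overline\Omega)$, and invertible (after stabilisation, for the Neumann problem) for $a\in C_+^{\max\{1,s\}}(\overline\Omega)$; see \cite[Theorems 5.3, 5.4, 6.4, 6.14]{Mik}. Here $C_+^s$ means H\"older smoothness of some order greater than $s$, or Lipschitz continuity if $s=1$. The proofs use compactness of the remainder potential $\cR$. Later work on Lipschitz domains, e.g.\ \cite{MP,FW}, concerns another parametrix.

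In this paper the same four systems are analysed for the largest possible class of coefficients, the space $M^s$ of multipliers in $H^s(\Omega)$. Let $K=a_{\max}/a_{\min}$ denote the contrast of $a$. We prove the following.
\begin{itemize}
\item The condition $a\in M^s$ is necessary for the systems to be posed in $H^s(\Omega)$ with arbitrary data. Under this condition they are equivalent to the BVPs (Theorems \ref{Tnec}, \ref{TDeq}, \ref{TNeq}).
\item If $1\le s<\tha$, the operators are invertible for {\em every} $a\in M^s$ (Theorems \ref{TD}, \ref{TN}). Such a coefficient can be discontinuous, and $\cR$ need not be compact.
\item If $\ha<s<1$ and $a\in M^s$, they are invertible when $a\in VMO$, and also when $K<K_0(s)$. The threshold satisfies $K_0(s)>1$ and $K_0(s)\ge c(1-s)^{-2}$, and does not depend on the multiplier norm.
\item If $\ha<s<1$ and $K>\cot^2\frac{\pi(1-s)}4$, there is $a\in M^s$ of contrast $K$ for which the null-spaces have infinite dimension. Moreover, for any $a\in M^s$ the operators are invertible as soon as they are Fredholm.
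\end{itemize}

The main work is to prove solvability of the BVPs themselves in $H^s(\Omega)$. For the Laplacian this is due to Jerison and Kenig \cite{JK} and Fabes, Mendez and Mitrea \cite{FMM}; for H\"older or Lipschitz coefficients see \cite{Necas,Savare,MT}. For discontinuous coefficients, including multipliers, $H^{1+t}$ regularity was obtained in \cite{Joch,BGL,HMW} for sufficiently small $t$ depending on the coefficient. Weighted first-order estimates are given in \cite{MMS} under a small mean oscillation condition, and in \cite{BMP} for measurable coefficients. Interior fractional estimates under pointwise conditions on $a$ are given in \cite{Sep}. To our knowledge, the result that a positive multiplier in $H^s(\Omega)$, $1<s<\tha$, always gives full $H^s$ regularity is new.

Our proof estimates the solenoidal part of the flux $a\nabla u$ by a decomposition in the spirit of Bony's paraproducts \cite{Bony}. The De Giorgi--Nash theorem then supplies the gain that takes the place of compactness. For $s<1$ we also use the reformulation of the conductivity equation due to Eyre and Milton \cite{EM}, an interpolation argument as in Meyers \cite{Mey}, and Whitney-averaged norms similar to those of \cite{BM}. The counterexample combines the ideas of Serrin \cite{Ser} and Kellogg \cite{Kel}.

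\section{Spaces, multipliers and boundary value problems}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain with connected boundary, and $\ha<s<\tha$. The coefficient $a$ is real and measurable, with essential bounds
\begin{equation}\label{ell}
0<a_{\min}\le a\le a_{\max}<\infty,\qquad K:=a_{\max}/a_{\min}.
\end{equation}
We put $\Omega(x,r):=\Omega\cap B(x,r)$ and $d(x):=\operatorname{dist}(x,\pO)$. Function spaces are complex, duality brackets are bilinear, and the same symbols serve for scalar and vector functions. We write $H^\sigma:=H^\sigma(\Omega)$ and $\wH^{-\sigma}:=(H^\sigma)^*$. The $L_2(\Omega)$ norm is denoted by $\|\cdot\|$, and the Slobodetski seminorm of order $\sigma\in(0,1)$ on a set $U$ by $[\,\cdot\,]_{\sigma,U}$.

We use the following standard facts, see \cite[Chapter 3]{McL}. The spaces $H^\sigma$ form an interpolation scale. For $|\sigma|<\ha$, the extension by zero $\mathring E$ identifies $H^\sigma$ with $\wH^\sigma$, and there holds the Hardy inequality
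\begin{equation}\label{Hardy}
\|d^{-\sigma}v\|\le C\|v\|_{H^\sigma},\qquad 0<\sigma<\tfrac12 .
\end{equation}
The trace operator $\gamma:H^s\to H^{s-\ha}(\pO)$ is continuous and surjective, and $\mathcal D(\Omega)$ is dense in its kernel. Hence $\gamma^*:H^{s-\tha}(\pO)\to\wH^{s-2}$ is an isomorphism onto the subspace of distributions supported on $\pO$.

\begin{definition}
For $\sigma\ge0$, $M^\sigma$ is the Banach algebra of all $b\in L_\infty(\Omega)$ such that $bv\in H^\sigma$ for every $v\in H^\sigma$, cf.\ {\rm\cite{MS}}. We write $a\in VMO$ if
$\sup_{x\in\Omega}\inf_{c\in\R}r^{-n}\int_{\Omega(x,r)}|a-c|^2\,dy\to0$ as $r\to0$.
\end{definition}

Note that $C_+^s(\overline\Omega)\subset M^s\cap VMO$, see \cite[Theorem 2.6]{Mik}.

\begin{lemma}\label{Lmult}
Let $a\in M^s$. Then $a$ and $1/a$ belong to $M^\sigma$ for $0\le\sigma\le s$, and act continuously in $H^\sigma$ for $|\sigma|<\ha$. Their traces are mutually inverse multipliers in $H^{s-\ha}(\pO)$.
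\end{lemma}
\begin{proof}
For $a$, the inclusions follow by interpolation with $L_2$. Let $0<\sigma<1$, $\sigma\le s$. We have
\begin{align*}
|v(y)|\,|a(x)-a(y)|&\le|(av)(x)-(av)(y)|+a_{\max}|v(x)-v(y)|,\\
|(v/a)(x)-(v/a)(y)|&\le a_{\min}^{-1}|v(x)-v(y)|+a_{\min}^{-2}|v(y)|\,|a(x)-a(y)|.
\end{align*}
Thus $[v/a]_{\sigma,\Omega}\le C([v]_{\sigma,\Omega}+[av]_{\sigma,\Omega})$, and $1/a\in M^\sigma$. For $1\le\sigma\le s$ we apply this, with $\sigma-1$ in place of $\sigma$, to
$\nabla(v/a)=a^{-1}\nabla v-a^{-2}(\nabla(av)-a\nabla v)$.
For $-\ha<\sigma<0$ the products are defined by duality. Finally, $\gamma(a^{\pm1}v)=\gamma(a^{\pm1})\,\gamma v$ for smooth $v$, and by density for all $v\in H^s$. This gives the last claim.
\end{proof}

For $a\in M^s$ we can therefore define the continuous form and operator
\[
\E(u,v):=\langle a\nabla u,\nabla v\rangle,\qquad
\langle\check Au,v\rangle:=-\E(u,v),\qquad u\in H^s,\ v\in H^{2-s}.
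\]
The restriction of $\check Au\in\wH^{s-2}$ to $\Omega$ is $Au$. If $\tilde f\in\wH^{s-2}$ and $Au=\tilde f$ in $\Omega$, the generalised co-normal derivative $T^+(\tilde f;u)\in H^{s-\tha}(\pO)$ is determined, as in \cite{McL,Mik}, by
\begin{equation}\label{Tdef}
\gamma^*T^+(\tilde f;u)=\tilde f-\check Au .
\end{equation}
For $a=1$ we write $\check\Delta$ and $T^+_\Delta$. For harmonic $h$ we put $T_\Delta^+h:=T^+_\Delta(0;h)$. The BVPs consist in finding $u\in H^s$ such that $Au=\tilde f$ in $\Omega$ and
\[
\gamma u=\varphi_0\in H^{s-\ha}(\pO)\quad\mbox{(Dirichlet)},\qquad
T^+(\tilde f;u)=\psi_0\in H^{s-\tha}(\pO)\quad\mbox{(Neumann)}.
\]

To treat both at once, let $\ha<\sigma<\tha$. In the Dirichlet case put $X^\sigma=\dot X^\sigma:=\{v\in H^\sigma:\gamma v=0\}$. In the Neumann case put $X^\sigma:=H^\sigma$ and $\dot X^\sigma:=H^\sigma/\C$. For $\sigma\ge1$, $\|\nabla v\|_{H^{\sigma-1}}$ is an equivalent norm in $\dot X^\sigma$. Define
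\[
L_\sigma:\dot X^\sigma\to(\dot X^{2-\sigma})^*,\qquad L_\sigma u:=\E(u,\cdot).
\]
The operator $L_{2-\sigma}$ is the transpose of $L_\sigma$, and $L_1$ is an isomorphism by the Lax--Milgram lemma.

\begin{theorem}[\cite{JK,FMM}; see also {\cite[Corollaries 5.5, 6.13]{Mik}}]\label{TLap}
If $a=1$, then in both cases $L_\sigma$ is an isomorphism for $\ha<\sigma<\tha$.
\end{theorem}

Let $\Pi$ be the orthogonal projection of $L_2(\Omega)^n$ onto $\nabla X^1$, and let $0<t<\ha$. A field $F\in H^t$ defines the functional $v\mapsto\langle F,\nabla v\rangle$ on $\dot X^{1-t}$. Theorem \ref{TLap} thus has two consequences:
\begin{itemize}
\item $\Pi$ is continuous in $H^t$;
\item every $f\in(\dot X^{1-t})^*$ has the form $\langle F,\nabla\,\cdot\,\rangle$ with $\|F\|_{H^t}\le C\|f\|_{(\dot X^{1-t})^*}$.
\end{itemize}
For $F\in L_2(\Omega)^n$ we put $\cS F:=\nabla u$, where $u\in\dot X^1$ solves
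\begin{equation}\label{weak}
\int_\Omega a\nabla u\cdot\nabla v\,dx=\int_\Omega F\cdot\nabla v\,dx\quad\forall\,v\in X^1,
\qquad\mbox{that is,}\quad\Pi(a\nabla u)=\Pi F .
\end{equation}
Clearly $\|\cS F\|\le a_{\min}^{-1}\|F\|$.

\section{Potential type operators and the third Green identity}

Let $\cP_\Delta$, $V_\Delta=-\cP_\Delta\gamma^*$ and $W_\Delta$ be the Newton, single layer and double layer potentials, restricted to $\Omega$. We follow the sign conventions of \cite{Mik}, so that $\Delta\cP_\Delta g=g$ in $\Omega$. The layer potentials map $H^{s-\tha}(\pO)$ and $H^{s-\ha}(\pO)$, respectively, continuously to harmonic functions in $H^s$. Their boundary values are
\[
\gamma V_\Delta=\cV_\Delta,\quad\gamma W_\Delta=-\tfrac12I+\cW_\Delta,\quad
T^+_\Delta V_\Delta=\tfrac12I+\cW'_\Delta,\quad T^+_\Delta W_\Delta=\cL_\Delta .
\]
The following operators are isomorphisms, see \cite[Theorems 6.11, 7.3]{Mik} and \cite{FMM}:
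\[
\cP_\Delta:\wH^{s-2}\to H^s,\quad\cV_\Delta:H^{s-\tha}(\pO)\to H^{s-\ha}(\pO),\quad
\gamma W_\Delta:H^{s-\ha}(\pO)\to H^{s-\ha}(\pO).
\]
Moreover, by \cite[Theorem 4.1]{Mik} with $a=1$,
\begin{equation}\label{G3D}
v+W_\Delta\gamma v=\cP_\Delta\check\Delta v,\qquad v\in H^s .
\end{equation}
Put $\Theta g:=T^+_\Delta(g;\cP_\Delta g)$, so that $\gamma^*\Theta g=g-\check\Delta\cP_\Delta g$. Taking here $g=\gamma^*\psi$, and then $g=\check\Delta v$ and using \eqref{G3D}, we find
\begin{equation}\label{Theta}
\Theta\gamma^*\psi=\tfrac12\psi-\cW'_\Delta\psi,\qquad\Theta\check\Delta v=\cL_\Delta\gamma v .
\end{equation}

The parametrix-based volume potential is $\cP:=a^{-1}\cP_\Delta$. For zero boundary data, $\cP\tilde f$ is the right-hand side of the domain equation in each BDIE system. The next assertion therefore identifies the admissible coefficients.

\begin{theorem}\label{Tnec}
Let $a$ satisfy \eqref{ell}. Then $\cP$ maps $\wH^{s-2}$ into $H^s$ if and only if $a\in M^s$.
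\end{theorem}
\begin{proof}
Since $\cP_\Delta$ is onto $H^s$, the mapping property means that $1/a\in M^s$. By Lemma \ref{Lmult}, applied to $a$ and to $1/a$, this is equivalent to $a\in M^s$.
\end{proof}

From now on $a\in M^s$. We define
\begin{gather*}
V\psi:=a^{-1}V_\Delta\psi,\quad W\varphi:=a^{-1}W_\Delta(a\varphi),\quad\cV:=\gamma V,\quad\cW:=\tfrac12I+\gamma W,\\
A^\nabla u:=\check Au-\check\Delta(au)=-\nabla\cdot\mathring E(u\nabla a),\qquad\cR:=\cP A^\nabla,
\end{gather*}
where $u\nabla a:=\nabla(au)-a\nabla u\in H^{s-1}$. By Lemma \ref{Lmult} these operators are continuous; in particular, $\cR$ is continuous in $H^s$. For $a\in C_+^s(\overline\Omega)$ they are the operators of \cite{Mik}. Applying \eqref{G3D} and \eqref{Theta} to $v=au$, we obtain the third Green identity and its co-normal derivative,
\begin{equation}\label{G3}
u+\cR u=\cP\check Au-W\gamma u,\qquad
T^+_\Delta(A^\nabla u;a\cR u)=\Theta A^\nabla u=\Theta\check Au-\cL_\Delta(a\gamma u).
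\end{equation}

\begin{remark}\rm
Let $0\in\Omega$ and $a(x)=a_0(x/|x|)$, with $a_0$ smooth, positive and non-constant. By the Hardy inequality in $H^s(\R^n)$, $s<n/2$, we have $a\in M^s$ for all $s<\tha$. The contrast is arbitrary and $a\notin VMO$. Choose $u,v\in\mathcal D(\R^n\setminus\{0\})$ with $\int u\nabla a\cdot\nabla v\,dx\ne0$. The dilates $u_k=2^{k(n/2-s)}u(2^k\cdot)$ tend weakly to zero in $H^s$, and $v_k=2^{k(n/2+s-2)}v(2^k\cdot)$ are bounded in $H^{2-s}$. But $\langle\Delta(a\cR u_k),v_k\rangle=\int u\nabla a\cdot\nabla v\,dx$ for large $k$. So $\cR$ is not compact.
\end{remark}

The next assertion is a version of \cite[Lemma 6.6]{Mik} for multipliers.

\begin{lemma}\label{LB}
For $g\in\wH^{s-2}$ and $\varphi\in H^{s-\ha}(\pO)$ put
\[
\cB^1(g,\varphi):=\big(\cP g-W\varphi,\ \gamma(\cP g-W\varphi)-\varphi\big),\qquad
\cB^2(g,\varphi):=\big(\cP g-W\varphi,\ \Theta g-\cL_\Delta(a\varphi)\big).
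\]
Then $\cB^1$ is an isomorphism onto $H^s\times H^{s-\ha}(\pO)$, and $\cB^2$ is an isomorphism onto $H^s\times H^{s-\tha}(\pO)$.
\end{lemma}
\begin{proof}
The equation $\cB^1(g,\varphi)=(\cF_1,\cF_2)$ has the unique solution $\varphi=\gamma\cF_1-\cF_2$, $g=\cP^{-1}(\cF_1+W\varphi)$.

If $\cB^2(g,\varphi)=(\cF_1,\cF_2)$, then applying $\check\Delta$ to $a\cF_1=\cP_\Delta g-W_\Delta(a\varphi)$ and using \eqref{Tdef} gives
\begin{equation}\label{ginv}
g=\check\Delta(a\cF_1)+\gamma^*\cF_2 .
\end{equation}
Since $\gamma W_\Delta$ is injective, so is $\cB^2$. Given $(\cF_1,\cF_2)$, define $g$ by \eqref{ginv}. Then $h:=\cP_\Delta g-a\cF_1\in H^s$ is harmonic. By Theorem \ref{TLap}, $h=W_\Delta(a\varphi)$ with $a\varphi:=(\gamma W_\Delta)^{-1}\gamma h$. So the first component of $\cB^2(g,\varphi)$ is $\cF_1$. The second is $\cF_2$, by \eqref{ginv} and injectivity of $\gamma^*$.
\end{proof}

\section{Solvability of the boundary value problems}

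All statements of this section hold in both the Dirichlet and the Neumann case.

\begin{theorem}\label{TBVP}
There are numbers $K_0(s)>1$, $\ha<s<1$, depending only on $s$ and $\Omega$, with $K_0(s)\ge c(1-s)^{-2}$ for some $c=c(\Omega)>0$, such that the following holds. If $a\in M^s$, then $L_s$ is an isomorphism under each of the conditions
\begin{itemize}
\item[\rm(H1)] $1\le s<\tha$;
\item[\rm(H2)] $\ha<s<1$ and $a\in VMO$;
\item[\rm(H3)] $\ha<s<1$ and $K<K_0(s)$.
\end{itemize}
\end{theorem}

\subsection{Oscillation of the coefficient and an estimate of the flux}

For $k\ge0$ let $\cQ_k$ be the family of dyadic cubes of side $2^{-k}$ that meet $\Omega$. Let $\lambda Q$ be the open concentric dilate of $Q$, and $Q_\lambda:=\lambda Q\cap\Omega$. Since $\Omega$ is Lipschitz, $|Q_2|\ge c|Q|$. Further, by the Poincar\'e and Friedrichs inequalities in local charts, there is $\Lambda\ge10$ such that
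\begin{equation}\label{Poin}
\|u-c_Q\|_{L_2(Q_{10})}\le C2^{-k}\|\nabla u\|_{L_2(Q_\Lambda)},\qquad u\in X^1,\ Q\in\cQ_k .
\end{equation}
Here $c_Q$ is a suitable constant, which in the Dirichlet case is zero unless $10Q\subset\Omega$.

We measure the oscillation of $a$ by the step functions $\beta_k$. Put $\beta_0:=a_{\max}$ and, for $k\ge1$,
\[
\beta_k(x):=|Q|^{-1/2}\inf_{\deg p\le1}\|a-p\|_{L_2(Q_{3\Lambda})},\qquad x\in Q\in\cQ_k,
\]
the infimum being over polynomials. Off the cubes of $\cQ_k$ we put $\beta_k:=0$. Note that $\beta_k\le Ca_{\max}$.

\begin{lemma}\label{Lpack}
If $a\in M^s$, then for all $k,m\ge0$ and $R\in\cQ_m$,
\begin{equation}\label{pack}
\int_R\beta_k^2\,dx\le C\,2^{-2s(k-m)_+}|R| .
\end{equation}
\end{lemma}
\begin{proof}
Only $k>m$ needs proof. Take a smooth cut-off function $\eta$ with $\eta=1$ on $3\Lambda R$ and $\|\eta\|^2_{H^s(\R^n)}\le C2^{2ms}|R|$. As $a\in M^s$, the function $a\eta$ has an extension $b$ to $\R^n$ with $\|b\|^2_{H^s(\R^n)}\le C2^{2ms}|R|$. Now
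\[
\sum_{Q\in\cQ_k}\inf_{\deg p\le1}\|b-p\|^2_{L_2(3\Lambda Q)}\le C2^{-2k\sigma}\|b\|^2_{H^\sigma(\R^n)} .
\]
This is clear for $\sigma=0$ and is the Poincar\'e inequality for $\sigma=2$. The minimising polynomials depend linearly on $b$, so it holds for $\sigma=s$ by interpolation. Since $b=a$ on $Q_{3\Lambda}$ for $Q\subset R$, \eqref{pack} follows.
\end{proof}

The next lemma requires no fractional smoothness of $u$ in advance.

\begin{lemma}\label{Lflux}
Let $0<t<\ha$ and $u\in X^1$. If the series below converges, then $(I-\Pi)(a\nabla u)\in H^t$ and
\begin{equation}\label{flux}
\|(I-\Pi)(a\nabla u)\|^2_{H^t}\le C(\Omega,t)\sum_{k\ge0}2^{2kt}\|\beta_k\nabla u\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\{\chi_Q\}_{Q\in\cQ_k}$ be a smooth partition of unity on $\overline\Omega$, with $\operatorname{supp}\chi_Q\subset2Q$ and $|\nabla^j\chi_Q|\le C2^{kj}$ in $\Omega$, $j\le2$. Let $p_Qv$ be the $L_2(Q_2)$-projection of $v$ on polynomials of degree at most one. Put $I_kv:=\sum_{Q\in\cQ_k}\chi_Q\,p_Qv$. This operator reproduces such polynomials. Since $|Q_2|\ge c|Q|$,
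\begin{equation}\label{Ik}
\sup_{Q_1}|\nabla^jI_lv|\le C2^{kj}|Q|^{-1/2}\|v\|_{L_2(Q_{10})},\qquad Q\in\cQ_k,\ \ l\in\{k-1,k\},\ \ l\ge0,\ \ j\le2 .
\end{equation}
In particular, the functions $I_ka$ are uniformly bounded and converge to $a$ in $L_2(\Omega)$.

Put $a_0:=I_0a$ and $a_k:=(I_k-I_{k-1})a$ for $k\ge1$. Then $a\nabla u=\sum_ka_k\nabla u$ in $L_2$. Applying \eqref{Ik} to $a-p$, or to $a$ if $k=0$, we get
\begin{equation}\label{ak}
\sup_{Q_1}|\nabla^ja_k|\le C2^{kj}\inf_{Q_\Lambda}\beta_k,\qquad Q\in\cQ_k,\ j\le2 .
\end{equation}
Here we used that $10Q\subset3\Lambda Q'$ whenever $Q'\in\cQ_k$ meets $\Lambda Q$.

In the Neumann case let $u_k:=I_ku$. In the Dirichlet case let $u_k$ be the same sum without the terms for which $2Q\not\subset\Omega$; estimate \eqref{Ik} holds for the shortened sum as well. In both cases $w_k:=u-u_k\in X^1$. On $Q_1$, the function $u_k-c_Q$ is obtained by applying the same sum to $u-c_Q$. Thus \eqref{Poin} and \eqref{Ik} give
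\begin{equation}\label{uk}
2^k\|w_k\|_{L_2(Q_1)}+\|\nabla w_k\|_{L_2(Q_1)}+\|\nabla u_k\|_{L_2(Q_1)}+2^{-k}\|\nabla^2u_k\|_{L_2(Q_1)}\le C\|\nabla u\|_{L_2(Q_\Lambda)} .
\end{equation}
Now write
\[
a_k\nabla u=\nabla(a_kw_k)+G_k,\qquad G_k:=a_k\nabla u_k-w_k\nabla a_k .
\]
The first term is annihilated by $I-\Pi$, because $a_kw_k\in X^1$. By \eqref{ak}, \eqref{uk} and the bounded overlap of the sets $Q_\Lambda$,
\[
\|G_k\|+2^{-k}\|\nabla G_k\|\le C\|\beta_k\nabla u\| .
\]
The $J$-method description of $H^t=(L_2,H^1)_{t,2}$, see \cite[Lemma 3.2.3]{BL}, shows that $G:=\sum_kG_k$ lies in $H^t$, and that $\|G\|_{H^t}^2$ is bounded by the right-hand side of \eqref{flux}. Finally, $(I-\Pi)(a\nabla u)=(I-\Pi)G$, and $\Pi$ is continuous in $H^t$.
\end{proof}

To estimate the series in \eqref{flux} we split the data into scales. For a bounded field $F$ put
\[
|F|_m^2:=\sum_{R\in\cQ_m}|R|\,\|F\|^2_{L_\infty(R_1)},\qquad\mbox{so that}\quad\|F\|\le|F|_m .
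\]

\begin{lemma}\label{Lsum}
Let $0<t<\ha$ and $\tau>t$. Let $J_k$, $k\ge0$, be continuous seminorms on $L_2(\Omega)^n$ such that
$J_k(F)\le B\,2^{-\tau(k-m)_+}|F|_m$ for all $k,m\ge0$ and all bounded $F$. Then
\[
\sum_{k\ge0}2^{2kt}J_k(F)^2\le C(\Omega,t,\tau)B^2\|F\|^2_{H^t},\qquad F\in H^t .
\]
\end{lemma}
\begin{proof}
Extend $F$ continuously to $H^t(\R^n)$. Let $E_m$ be the operator of averaging over the dyadic cubes of side $2^{-m}$. Put $F_0:=E_0F$ and $F_m:=(E_m-E_{m-1})F$. Then $F=\sum_mF_m$ in $L_2$ and $|F_m|_m\le\|F_m\|_{L_2(\R^n)}$. For $m\ge1$,
\[
\|F_m\|^2_{L_2(\R^n)}\le C2^{mn}\iint_{|x-y|\le\sqrt n\,2^{1-m}}|F(x)-F(y)|^2\,dx\,dy .
\]
Hence $\sum_m2^{2mt}|F_m|_m^2\le C\|F\|^2_{H^t}$. On the other hand,
\[
2^{kt}J_k(F)\le B\sum_{m\ge0}2^{t(k-m)-\tau(k-m)_+}\,2^{mt}|F_m|_m .
\]
The convolution kernel is summable since $0<t<\tau$, and Young's inequality completes the proof.
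\end{proof}

\subsection{Proof of Theorem \ref{TBVP}}

Let $s\ne1$ and $t:=|s-1|\in(0,\ha)$. By transposition it suffices to show that $L_{1+t}$ is an isomorphism. It is injective, because $L_1$ is. Represent $f\in(\dot X^{1-t})^*$ by a field $F\in H^t$, and let $u$ solve \eqref{weak}. Then $a\nabla u=\Pi F+(I-\Pi)(a\nabla u)$. As $1/a\in M^t$, Lemma \ref{Lflux} gives
\begin{equation}\label{main}
\|\nabla u\|^2_{H^t}\le C\Big(\|F\|^2_{H^t}+\sum_{k\ge0}2^{2kt}\|\beta_k\nabla u\|^2\Big).
\end{equation}
If the right-hand side is finite, then $u\in\dot X^{1+t}$, and $L_{1+t}u=f$ by density. By Lemma \ref{Lsum} with $J_k(F)=\|\beta_k\cS F\|$, it is thus enough to find $\tau>t$ such that
\begin{equation}\label{goal}
\|\beta_k\cS F\|\le C2^{-\tau(k-m)}|F|_m,\qquad k\ge m\ge0,\quad F\in L_\infty(\Omega)^n .
\end{equation}
(For $k<m$ the hypothesis of the lemma follows from $\|\beta_k\cS F\|\le C\|F\|$.) We prove \eqref{goal} in cases (H1) and (H3), and use \eqref{main} differently in case (H2).

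\paragraph{Case (H1).}
Let $\nabla u=\cS F$, $R\in\cQ_m$, and $Q\in\cQ_k$ with $Q\subset R$. Put $R^*:=R_{1+4\sqrt n}$. Apply the De Giorgi--Nash estimate, Theorem \ref{TDG}, at a point of $Q_1$ with the radii $2\sqrt n\,2^{-k}$ and $2\sqrt n\,2^{-m}$. It gives
\[
\|\nabla u\|^2_{L_2(Q_1)}\le C2^{-(k-m)(n-2+2\alpha)}\big(\|\nabla u\|^2_{L_2(R^*)}+|R|\,\|F\|^2_{L_\infty(R^*)}\big)
\]
with some $\alpha>0$. By \eqref{pack}, the sum of the values of $\beta_k^2$ over all these cubes $Q$ is at most $C2^{(k-m)(n-2s)}$. Summing over $Q$ and then over $R$, we obtain
\[
\|\beta_k\nabla u\|^2\le C2^{-2(k-m)(s-1+\alpha)}\big(\|\nabla u\|^2+|F|_m^2\big).
\]
Since $\|\nabla u\|\le C|F|_m$, this is \eqref{goal} with $\tau=s-1+\alpha>t$.

\paragraph{Case (H2).}
Now $\varepsilon:=\sup_{k\ge k_1}\|\beta_k\|_{L_\infty}\to0$ as $k_1\to\infty$. For $k\ge k_1\ge1$ and bounded $G$, \eqref{pack} yields
\[
\|\beta_kG\|\le\min\{\varepsilon,\,C2^{-s(k-m)_+}\}\,|G|_m\le C\varepsilon^{1-\frac1{2s}}\,2^{-\ha(k-m)_+}|G|_m .
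\]
Apply Lemma \ref{Lsum} with $\tau=\ha$, taking $J_k(G)=\|\beta_kG\|$ for $k\ge k_1$ and $J_k=0$ otherwise. For $u\in\dot X^{1+t}$ we get
\[
\sum_{k\ge0}2^{2kt}\|\beta_k\nabla u\|^2\le C\varepsilon^{2-\frac1s}\|\nabla u\|^2_{H^t}+C(k_1)\|\nabla u\|^2 .
\]
For large $k_1$ the first term is absorbed in \eqref{main}, while $\|\nabla u\|\le C\|F\|$. Therefore
\begin{equation}\label{apr}
\|u\|_{\dot X^{1+t}}\le C\|L_{1+t}u\|_{(\dot X^{1-t})^*},\qquad u\in\dot X^{1+t}.
\end{equation}
Consider the coefficients $1-\vartheta+\vartheta a$, $0\le\vartheta\le1$. They satisfy \eqref{ell} uniformly, their reciprocals are bounded in $M^t$, and their oscillation functions are $\vartheta\beta_k$, $k\ge1$. So \eqref{apr} holds uniformly in $\vartheta$. Theorem \ref{TLap} and the method of continuity show that $L_{1+t}$ is an isomorphism.

\paragraph{Case (H3).}
Multiplying $a$ by a constant, we may assume $a_{\min}a_{\max}=1$. Put
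\[
\mu:=\frac{1-a}{1+a},\qquad|\mu|\le\kappa:=\frac{\sqrt K-1}{\sqrt K+1},\qquad U:=2\Pi-I .
\]
The operator $U$ is unitary in $L_2(\Omega)^n$ and $U^2=I$. Let $\nabla u=\cS F$ and $Z:=\nabla u+(a\nabla u-F)$. By \eqref{weak},
$UZ=\nabla u-(a\nabla u-F)=\mu Z+(1+\mu)F$, that is,
\begin{equation}\label{Cay}
Z=U(\mu Z)+U\big((1+\mu)F\big).
\end{equation}

Fix $\tau\in(t,\ha)$. We use the spaces $Y_m^\tau\subset L_2(\Omega)^n$ of Lemma \ref{LY}, with the norms
\[
\|G\|^2_{\tau,m}=\sum_{Q\in\mathfrak W_m}\omega_Q^{2\tau}\|G\|^2_{L_p(Q)},\qquad
\frac1p=\ha-\tau,\qquad\omega_Q=\frac{|Q|}{2^m\ell_Q}.
\]
Here $\mathfrak W_m$ is a partition of $\Omega$ into dyadic cubes of sides $\ell_Q\le2^{-m}$. By that lemma, the norm of $U$ in $Y^\tau_m$ is at most a number $N(\tau)$ depending only on $\tau$ and $\Omega$.

Suppose $\kappa N(\tau)<1$. Then the Neumann series for \eqref{Cay} converges both in $L_2$ and in $Y_m^\tau$. Since $\nabla u=(Z+F)/(1+a)$, we get
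\[
\|\cS F\|_{\tau,m}\le C\|F\|_{\tau,m}\le C|F|_m ,
\]
the last step again by Lemma \ref{LY}. As $1/\tau>2$ and $2s>1$, \eqref{pack} gives, for $Q\in\mathfrak W_m$,
\[
\int_Q\beta_k^{1/\tau}dx\le C|Q|\min\{1,(2^k\ell_Q)^{-2s}\}\le\frac{C|Q|}{2^k\ell_Q}=C2^{-(k-m)}\omega_Q .
\]
By H\"older's inequality on each $Q$, we have $\|\beta_kG\|\le C2^{-\tau(k-m)}\|G\|_{\tau,m}$. This proves \eqref{goal}.

It remains to choose $\tau$. If $N_*>1$ is any upper bound for $N(\tau)$, then $\kappa N(\tau)<1$ for
\[
K<K_0(s):=\Big(\frac{N_*+1}{N_*-1}\Big)^2 .
\]
For $t>\frac18$ take $\tau=\frac t2+\frac14$; then $K_0(s)>1>t^{-2}/64$. For $t\le\frac18$ take $\tau=2t$. By Lemma \ref{LY}, $N(2t)\le N(\frac14)^{8t}\le1+Ct=:N_*$, so that $K_0(s)\ge ct^{-2}$. \qed

\subsection{Null-spaces for $s<1$}

Let $\ha<s<1$ and $a\in M^s$. Put
\begin{gather*}
\mathcal N:=\{w\in X^s:\ \E(w,v)=0\ \ \forall\,v\in X^{2-s}\},\\
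\mathcal Y:=\{w\in X^s:\ \E(w,\cdot)\mbox{ is continuous on $X^{2-s}$ in the $H^1$ norm}\}.
\end{gather*}
Since $L_1$ is an isomorphism, $\mathcal Y=X^1+\mathcal N$, and $X^1\cap\mathcal N$ contains only constants. Hence
\begin{equation}\label{quot}
\ker L_s\cong\mathcal Y/X^1 .
\end{equation}
For $\chi\in C^\infty(\overline\Omega)$, $w\in H^s$ and $v\in H^{2-s}$ we have, by density of smooth functions,
\begin{equation}\label{comm}
\E(\chi w,v)=\E(w,\chi v)+\int_\Omega aw\nabla\chi\cdot\nabla v\,dx-\langle a\nabla w,v\nabla\chi\rangle .
\end{equation}
The last two terms are bounded by $C\|w\|_{H^s}\|v\|_{H^1}$. In particular $\chi\mathcal Y\subset\mathcal Y$.

\begin{theorem}\label{Tdich}
Let $\ha<s<1$ and $a\in M^s$. Then $\ker L_s$ is either trivial or of infinite dimension. If $L_s$ is Fredholm, it is an isomorphism.
\end{theorem}
\begin{proof}
Suppose $0<\dim\mathcal Y/X^1<\infty$. The multiplications by $x_1,\dots,x_n$ commute on this quotient, so they have a common eigenvector. Thus there are $w\in\mathcal N\setminus X^1$ and $z\in\C^n$ with $(x_j-z_j)w\in X^1$ for all $j$. If $\chi$ is smooth and vanishes near $z$, then
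\[
\chi w=\sum_j\chi\,\frac{\overline{x_j-z_j}}{|x-z|^2}\,(x_j-z_j)w\in X^1 .
\]
If $z\notin\overline\Omega$ we could take $\chi=1$. So $z\in\overline\Omega$, and $w$ belongs to $H^1$ away from $z$. By \eqref{comm} and density, $\int_\Omega a\nabla w\cdot\nabla v\,dx=0$ for all $v\in X^1$ vanishing near $z$.

We show that the singularity is removable. The embedding $H^s\subset L_{2n/(n-2s)}(\Omega)$ gives $\|w\|_{L_2(\Omega(z,3r))}\le Cr^s$. By the Caccioppoli inequality, the $L_2$ norm of $\nabla w$ over $\Omega(z,2r)\setminus\Omega(z,r)$ is at most $Cr^{s-1}$. Let $F\in\mathcal D(\Omega)^n$ and $\nabla u=\cS F$. By Theorem \ref{TDG}, $u$ is bounded and $\|\nabla u\|_{L_2(\Omega(z,2r))}\le Cr^{n/2-1}$. Let $\eta_r$ be smooth, equal to $0$ in $B(z,r)$ and to $1$ outside $B(z,2r)$, with $|\nabla\eta_r|\le C/r$. Since $\int_\Omega a\nabla w\cdot\nabla(\eta_ru)\,dx=0$,
\[
-\int_\Omega\eta_rw\,\nabla\cdot F\,dx=\int_\Omega a\nabla u\cdot\nabla(\eta_rw)\,dx
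=\int_\Omega a\,(w\nabla u-u\nabla w)\cdot\nabla\eta_r\,dx=O(r^{s+n/2-2}).
\]
This tends to zero with $r$, because $s>\ha$ and $n\ge3$. So $w$ is constant and lies in $X^1$, a contradiction.

The range of $L_s$ contains $(\dot X^1)^*$, which is dense in $(\dot X^{2-s})^*$. Hence, if $L_s$ is Fredholm, it is both surjective and injective.
\end{proof}

\begin{theorem}\label{Tex}
Let $\ha<s<1$ and $K>\cot^2\frac{\pi(1-s)}4$. There is $a\in M^s$ with $a_{\min}=1$ and $a_{\max}=K$ for which $\dim\ker L_s=\infty$ in both the Dirichlet and the Neumann case.
\end{theorem}
\begin{proof}
Let $0\in\Omega$ and write $x=(r\cos\theta,r\sin\theta,x'')$. Put $\lambda_0:=\frac4\pi\arctan K^{-1/2}$, so that $\lambda_0<1-s$. Define $a_*$ and $\phi_*$ by
\[
a_*=K,\ \ \phi_*=\cos\lambda_0\theta\quad\mbox{on }[-\tfrac\pi4,\tfrac\pi4),\qquad
a_*=1,\ \ \phi_*=\sqrt K\sin\lambda_0(\tfrac\pi2-\theta)\quad\mbox{on }[\tfrac\pi4,\tfrac{3\pi}4),
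\]
and by $a_*(\theta+\pi)=a_*(\theta)$, $\phi_*(\theta+\pi)=-\phi_*(\theta)$. Then $\phi_*$ and $a_*\phi_*'$ are continuous and $-(a_*\phi_*')'=\lambda_0^2a_*\phi_*$. Let $a=a(\theta)$ be a sufficiently fine mollification of $a_*$. It is $\pi$-periodic, so with integration over $(0,2\pi)$,
\[
\int a\phi_*\,d\theta=0,\qquad\int a|\phi_*'|^2d\theta<(1-s)^2\int a\phi_*^2\,d\theta .
\]
By the Rayleigh principle there are $\lambda\in(0,1-s)$ and a smooth $2\pi$-periodic $\phi\ne0$ with $-(a\phi')'=\lambda^2a\phi$. In particular, $\int a\phi\,d\theta=0$.

We have $|a(x)-a(y)|\le C\min\{1,|x-y|/r(x)\}$, whence
\[
\int_{\R^n}\frac{|a(x)-a(y)|^2}{|x-y|^{n+2s}}\,dy\le Cr(x)^{-2s}.
\]
Since $s<1$, the Hardy inequality in the variables $(x_1,x_2)$ gives $\|r^{-s}v\|_{L_2(\R^n)}\le C\|v\|_{H^s(\R^n)}$. These two estimates show that $a\in M^s$.

Put $w:=r^{-\lambda}\phi(\theta)$; then $Aw=0$ for $r>0$. A smooth dyadic partition of unity in $r$ splits $w$ into pieces supported where $r\asymp2^{-j}$. Their norms are $O(2^{j(\lambda+s-1)})$ in $H^s$ and $O(2^{j(\lambda-1)})$ in $W^1_1(\Omega)$. So $w\in H^s$, and for $v\in\mathcal D(\Omega)$ the form $\E(w,v)$ is an ordinary integral. Integration by parts gives
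\[
\E(w,v)=\lim_{\varepsilon\to0}\int_{r>\varepsilon}a\nabla w\cdot\nabla v\,dx
=\lim_{\varepsilon\to0}\lambda\varepsilon^{-\lambda}\iint a\phi\,v|_{r=\varepsilon}\,d\theta\,dx''=0,
\]
because $\int a\phi\,d\theta=0$ makes the double integral $O(\varepsilon)$. By density, $\E(w,\chi v)=0$ for all $\chi\in\mathcal D(\Omega)$ and $v\in H^{2-s}$. Hence $\chi w\in\mathcal Y$ by \eqref{comm}. But $\chi w\notin H^1$ if $\chi(0)\ne0$. The claim follows from \eqref{quot} and Theorem \ref{Tdich}.
\end{proof}

\section{Segregated BDIE systems for the Dirichlet problem}

\subsection{BDIE formulations and equivalence}

The unknown is the couple $(u,\psi)\in H^s\times H^{s-\tha}(\pO)$. Put $F^D:=\cP\tilde f-W\varphi_0$. Both systems contain the domain equation
\[
u+\cR u-V\psi=F^D\quad\mbox{in }\Omega ,
\]
and their equations on $\pO$ are
\begin{align*}
\gamma\cR u-\cV\psi&=\gamma F^D-\varphi_0,\tag{D1}\\
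T^+_\Delta(A^\nabla u;a\cR u)+\tfrac12\psi-\cW'_\Delta\psi&=\Theta\tilde f-\cL_\Delta(a\varphi_0).\tag{D2$_\Delta$}
\end{align*}
For $a\in M^s$ the left-hand sides define continuous operators
\[
\mathfrak D^1:H^s\times H^{s-\tha}(\pO)\to H^s\times H^{s-\ha}(\pO),\qquad
\mathfrak D^{2\Delta}:H^s\times H^{s-\tha}(\pO)\to H^s\times H^{s-\tha}(\pO).
\]

\begin{theorem}\label{TDeq}
Let $a\in M^s$. A couple $(u,\psi)$ solves {\rm(D1)}, or {\rm(D2$_\Delta$)}, if and only if $u$ solves the Dirichlet problem and $\psi=T^+(\tilde f;u)$.
\end{theorem}
\begin{proof}
Put $\mathcal A^D(u,\psi):=(\check Au+\gamma^*\psi,\gamma u)$. By \eqref{Theta} and \eqref{G3},
\begin{equation}\label{Dfac}
\mathfrak D^1=\cB^1\mathcal A^D,\qquad\mathfrak D^{2\Delta}=\cB^2\mathcal A^D .
\end{equation}
The right-hand sides of the systems are $\cB^1(\tilde f,\varphi_0)$ and $\cB^2(\tilde f,\varphi_0)$. By Lemma \ref{LB}, each system is equivalent to $\mathcal A^D(u,\psi)=(\tilde f,\varphi_0)$. In view of \eqref{Tdef}, this is the claim.
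\end{proof}

\subsection{Properties of the BDIE operators}

\begin{theorem}\label{TD}
Let $a\in M^s$.

{\rm(i)} Under each of the conditions {\rm(H1)--(H3)}, the operators $\mathfrak D^1$ and $\mathfrak D^{2\Delta}$ are continuously invertible. In particular, for $1\le s<\tha$ this holds for every $a\in M^s$.

{\rm(ii)} Each of these operators is invertible whenever it is Fredholm.

{\rm(iii)} For $\ha<s<1$ and the coefficient of Theorem {\rm\ref{Tex}}, both have null-spaces of infinite dimension.
\end{theorem}
\begin{proof}
Split $H^s$ into $X^s$ and a complement, which $\gamma$ maps isomorphically onto $H^{s-\ha}(\pO)$. Split $\wH^{s-2}$ into the range of $\gamma^*$ and a complement, which the restriction maps isomorphically onto $(X^{2-s})^*$. Then $\mathcal A^D$ becomes a triangular matrix with the diagonal entries $I$, $-L_s$, $I$, where $L_s$ is the Dirichlet operator. By \eqref{Dfac} and Lemma \ref{LB}, each BDIE operator is invertible, or Fredholm, exactly when $L_s$ is, and its null-space is isomorphic to $\ker L_s$. It remains to apply Theorems \ref{TBVP}, \ref{Tdich} and \ref{Tex}.
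\end{proof}

\section{Segregated BDIE systems for the Neumann problem}

\subsection{BDIE formulations and equivalence}

The unknown is now $(u,\varphi)\in H^s\times H^{s-\ha}(\pO)$. Put $F^N:=\cP\tilde f+V\psi_0$. The domain equation is
\[
u+\cR u+W\varphi=F^N\quad\mbox{in }\Omega,
\]
and the equations on $\pO$ are
\begin{align*}
T^+_\Delta(A^\nabla u;a\cR u)+\cL_\Delta(a\varphi)&=\Theta\tilde f-\tfrac12\psi_0+\cW'_\Delta\psi_0,\tag{N1$_\Delta$}\\
\gamma\cR u+\tfrac12\varphi+\cW\varphi&=\gamma F^N .\tag{N2}
\end{align*}
For $a\in M^s$ the left-hand sides define continuous operators
\[
\mathfrak N^{1\Delta}:H^s\times H^{s-\ha}(\pO)\to H^s\times H^{s-\tha}(\pO),\qquad
\mathfrak N^2:H^s\times H^{s-\ha}(\pO)\to H^s\times H^{s-\ha}(\pO).
\]

\begin{theorem}\label{TNeq}
Let $a\in M^s$. A couple $(u,\varphi)$ solves {\rm(N1$_\Delta$)}, or {\rm(N2)}, if and only if $u$ solves the Neumann problem and $\varphi=\gamma u$.
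\end{theorem}
\begin{proof}
Put $\mathcal A^N(u,\varphi):=(\check Au,\gamma u-\varphi)$. By \eqref{G3},
\begin{equation}\label{Nfac}
\mathfrak N^{1\Delta}=\cB^2\mathcal A^N,\qquad\mathfrak N^2=\cB^1\mathcal A^N .
\end{equation}
By \eqref{Theta}, the right-hand sides are $\cB^2(\tilde f-\gamma^*\psi_0,0)$ and $\cB^1(\tilde f-\gamma^*\psi_0,0)$. Lemma \ref{LB} and \eqref{Tdef} give the claim.
\end{proof}

\subsection{Properties of the BDIE operators and stabilised systems}

We use the rank one perturbations of \cite[Section 6.3]{Mik}. With $g^0(u,\varphi):=|\pO|^{-1}\int_\pO\varphi\,dS$, put
\[
\hat{\mathfrak N}^{1\Delta}:=\mathfrak N^{1\Delta}+g^0(\cdot)\,(0,1),\qquad
\hat{\mathfrak N}^2:=\mathfrak N^2+g^0(\cdot)\,(a^{-1},\gamma a^{-1}).
\]
Let $\varrho:=\cV_\Delta^{-1}1\in L_2(\pO)$. Then $V_\Delta\varrho=1$ in $\Omega$, and $\langle\varrho,1\rangle>0$ because $\cV_\Delta$ is positive definite.

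\begin{theorem}\label{TN}
Let $a\in M^s$.

{\rm(i)} Assume one of the conditions {\rm(H1)--(H3)}. Then the null-spaces of $\mathfrak N^{1\Delta}$ and $\mathfrak N^2$ are spanned by $(1,1)$, and their ranges consist of the couples $(\cF_1,\cF_2)$ such that, respectively,
\begin{equation}\label{coker}
\langle\cF_2,1\rangle=0,\qquad\langle\varrho,a\cF_2\rangle=0 .
\end{equation}
The operators $\hat{\mathfrak N}^{1\Delta}$ and $\hat{\mathfrak N}^2$ are continuously invertible. For a right-hand side satisfying \eqref{coker}, the solution of the stabilised system solves the original one.

{\rm(ii)} Each of the stabilised operators is invertible whenever it is Fredholm.

{\rm(iii)} For $\ha<s<1$ and the coefficient of Theorem {\rm\ref{Tex}}, all four operators have null-spaces of infinite dimension.
\end{theorem}
\begin{proof}
Let $L_s$ be the Neumann operator, and suppose first that it is an isomorphism. Then $\ker\mathcal A^N$ is spanned by $(1,1)$, and the range of $\mathcal A^N$ consists of the couples $(g,\phi)$ with $\langle g,1\rangle=0$.

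If $(\cF_1,\cF_2)=\cB^2(g,\phi)$, then $\langle g,1\rangle=\langle\cF_2,1\rangle$ by \eqref{ginv}. If $(\cF_1,\cF_2)=\cB^1(g,\phi)$, choose $v\in H^s$ with $\gamma v=a\phi$. By \eqref{G3D}, $a\cF_2=\gamma\cP_\Delta(g-\check\Delta v)$. The symmetry of $\cP_\Delta$ then gives
\[
\langle\varrho,a\cF_2\rangle=-\langle g-\check\Delta v,V_\Delta\varrho\rangle=-\langle g,1\rangle .
\]
With \eqref{Nfac}, this describes the null-spaces and the ranges. The functionals in \eqref{coker} do not vanish at $(0,1)$ and $(a^{-1},\gamma a^{-1})$, respectively, and $g^0(1,1)=1$. Applying the corresponding functional to a stabilised equation shows that $g^0(u,\varphi)=0$ whenever the right-hand side satisfies \eqref{coker}. Such a solution therefore solves the original system. In particular the stabilised operators are injective. Having index zero, they are invertible.

Item (i) now follows from Theorem \ref{TBVP}. By \eqref{Nfac}, each of the four operators is Fredholm, or has a null-space of infinite dimension, exactly when the same is true of $L_s$. So (ii) and (iii) follow from Theorems \ref{Tdich} and \ref{Tex}.
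\end{proof}

Since $C^s_+(\overline\Omega)\subset M^s\cap VMO$, we obtain in particular the following.

\begin{corollary}
The operators $\mathfrak D^1$, $\mathfrak D^{2\Delta}$, $\hat{\mathfrak N}^{1\Delta}$ and $\hat{\mathfrak N}^2$ are invertible for all $\ha<s<\tha$ and $a\in C_+^s(\overline\Omega)$. Thus the exponent $\max\{1,s\}$ in {\rm\cite[Theorems 5.4, 6.14]{Mik}} can be replaced by $s$.
\end{corollary}

\section{Auxiliary assertions}

We need the De Giorgi--Nash theorem in the following standard form.

\begin{theorem}\label{TDG}
Let $a$ satisfy \eqref{ell}. There are $\alpha\in(0,1)$ and $C$, depending only on $\Omega$, $a_{\min}$ and $a_{\max}$, with the following property. If $F\in L_\infty(\Omega)^n$ and $u\in X^1$ solves \eqref{weak}, then $u$ is bounded, and for $x\in\overline\Omega$ and $0<\rho\le r\le2\sqrt n$,
\[
\|\nabla u\|_{L_2(\Omega(x,\rho))}\le C\Big(\frac\rho r\Big)^{\frac n2-1+\alpha}
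\Big(\|\nabla u\|_{L_2(\Omega(x,r))}+r^{\frac n2}\|F\|_{L_\infty(\Omega(x,r))}\Big).
\]
\end{theorem}
\begin{proof}
In an interior ball, apply the H\"older estimate \cite[Theorem 8.24]{GT} to the real and imaginary parts of $u$ minus its mean, and combine it with the Poincar\'e and Caccioppoli inequalities. Near the boundary, flatten $\pO$ by a bi-Lipschitz map and reflect $u$, oddly in the Dirichlet case and evenly in the Neumann case. The reflected function solves, in a full ball, an equation of the same form with a bounded measurable elliptic matrix and a bounded field. So the interior estimate applies. Finitely many charts suffice, and radii bounded away from zero affect only the constant.
\end{proof}

For $m\ge0$ let $\mathfrak W_m$ be the family of maximal dyadic cubes $Q$ with side $\ell_Q\le2^{-m}$ and $10Q\subset\Omega$. They partition $\Omega$. Put $\delta:=\min\{1,2^md\}$. Then $\delta\asymp2^m\ell_Q$ on $4Q$. Hence the cubes $4Q$ have bounded overlap, and intersecting ones have comparable sizes, uniformly in $m$. For $0\le\tau<\ha$ let $Y^\tau_m$ be the space of fields with the finite norm
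\[
\|G\|^2_{\tau,m}:=\sum_{Q\in\mathfrak W_m}\omega_Q^{2\tau}\|G\|^2_{L_p(Q)},\qquad
\frac1p=\ha-\tau,\qquad\omega_Q:=\frac{|Q|}{2^m\ell_Q}.
\]
By H\"older's inequality, $\|G\|\le\|\delta^{-\tau}G\|\le C\|G\|_{\tau,m}$.

\begin{lemma}\label{LY}
Let $0<\tau<\ha$. Then $\|F\|_{\tau,m}\le C|F|_m$ for bounded $F$, with $C$ independent of $m$. The number
\[
N(\tau):=\sup_{m\ge0}\|2\Pi-I\|_{Y_m^\tau\to Y_m^\tau}
\]
is finite, and $N(\vartheta\tau)\le N(\tau)^\vartheta$ for $0<\vartheta<1$.
\end{lemma}
\begin{proof}
Since $\pO$ is Lipschitz and $2\tau<1$, we have $\int_{R_1}\delta^{-2\tau}dx\le C|R|$ for $R\in\cQ_m$. Thus
\[
\|F\|^2_{\tau,m}\le C\sum_{Q\in\mathfrak W_m}\|F\|^2_{L_\infty(Q)}\int_Q\delta^{-2\tau}dx\le C|F|_m^2 .
\]

Let $G\in Y_m^\tau$. For $Q\in\mathfrak W_m$ let $G_Q$ equal $G$ on $Q$ and zero elsewhere, and let $\zeta_Q$ be the Newton potential of $\nabla\cdot G_Q$. Take $\eta_Q\in\mathcal D(3Q)$ with $\eta_Q=1$ on $2Q$ and $|\nabla^j\eta_Q|\le C\ell_Q^{-j}$, and put $y_Q:=\eta_Q\zeta_Q$. Outside $2Q$ we have $|\nabla^j\zeta_Q|\le C\ell_Q^{1-n-j}\|G_Q\|_{L_1}$, $j=0,1$. With the Calder\'on--Zygmund inequality, this gives
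\[
\|\nabla y_Q\|_{L_q}\le C\|G_Q\|_{L_q},\qquad q\in\{2,p\}.
\]
So $y:=\sum_Qy_Q$ belongs to $H^1$, has zero trace, and $\|\nabla y\|_{\tau,m}\le C\|G\|_{\tau,m}$. The functions
\[
f_Q:=\nabla\cdot(G_Q-\nabla y_Q)=-2\nabla\eta_Q\cdot\nabla\zeta_Q-\zeta_Q\Delta\eta_Q
\]
lie in $\mathcal D(3Q)$, have mean zero, and satisfy $|f_Q|\le C\ell_Q^{-1}|Q|^{-1/2}\|G_Q\|$.

We have $\Pi G=\nabla y+\nabla z$, where $\nabla z:=\Pi(G-\nabla y)$ and $\|\nabla z\|\le C\|G\|$. For $v\in X^1$, the fractional Poincar\'e inequality on the cubes $3Q$ gives
\[
\Big|\int_\Omega\nabla z\cdot\nabla v\,dx\Big|=\Big|\sum_Q\int f_Qv\,dx\Big|
\le C\sum_Q\ell_Q^{-\tau}\|G_Q\|\,[v]_{1-\tau,3Q}\le C2^{m\tau}\|G\|_{\tau,m}[v]_{1-\tau,\Omega}.
\]
By Theorem \ref{TLap}, $\|\nabla z\|_{H^\tau}\le C2^{m\tau}\|G\|_{\tau,m}$. Hence, by \eqref{Hardy},
\begin{equation}\label{zw}
\|\delta^{-\tau}\nabla z\|\le\|\nabla z\|+2^{-m\tau}\|d^{-\tau}\nabla z\|\le C\|G\|_{\tau,m}.
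\end{equation}
Since $\Delta z=\sum_Qf_Q$, the interior gradient estimate for the Poisson equation yields
\[
|Q|^\tau\|\nabla z\|_{L_p(Q)}\le|Q|^{1/2}\sup_Q|\nabla z|
\le C\Big(\|\nabla z\|_{L_2(2Q)}+\sum_{Q':\,3Q'\cap2Q\ne\emptyset}\|G_{Q'}\|\Big).
\]
Multiplying by $(2^m\ell_Q)^{-\tau}$, summing the squares and using \eqref{zw}, we get $\|\nabla z\|_{\tau,m}\le C\|G\|_{\tau,m}$. No constant depends on $m$, so $N(\tau)<\infty$.

Finally, $Y_m^0=L_2(\Omega)^n$, where $2\Pi-I$ has norm one. Both $1/p$ and $\log\omega_Q^\tau$ are affine in $\tau$. Hence the complex interpolation space $[Y_m^0,Y_m^\tau]_\vartheta$ is $Y_m^{\vartheta\tau}$, with equal norms, see \cite[Chapter 5]{BL}. This proves the last claim.
\end{proof}

\section*{Concluding remarks}

For $1\le s<\tha$, the four BDIE systems are well posed exactly when the coefficient is a multiplier in $H^s(\Omega)$, and this statement fails for every $s\in(\ha,1)$. For such $s$, let $K_*(s)$ be the supremum of the numbers $K$ such that the BDIE operators are invertible for all $a\in M^s$ of contrast at most $K$. Theorems \ref{TD} and \ref{TN} give
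\[
K_*(s)>1,\qquad\frac c{(1-s)^2}\le K_*(s)\le\cot^2\frac{\pi(1-s)}4\le\frac{16}{\pi^2(1-s)^2}.
\]
We have not determined the exact value of $K_*(s)$. The two remaining systems of \cite{Mik}, (D2) and (N1), contain canonical co-normal derivatives of the parametrix-based potentials. These need not exist for $a\in M^s$, and those systems were not considered here.

\begin{thebibliography}{99}\small

\bibitem{BM} A. Barton, S. Mayboroda, Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces, Mem. Amer. Math. Soc. 243 (2016), no. 1149.

\bibitem{BMP} A. Barton, S. Mayboroda, A. Pacati, The Dirichlet problem with boundary data of fractional smoothness in domains with Ahlfors regular boundary, arXiv:2610.07225 (2026).

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces, Springer, 1976.

\bibitem{BGL} A. Bonito, J.-L. Guermond, F. Luddens, Regularity of the Maxwell equations in heterogeneous media and Lipschitz domains, J. Math. Anal. Appl. 408 (2013), 498--512.

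\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{CMN} O. Chkadua, S.E. Mikhailov, D. Natroshvili, Analysis of direct boundary-domain integral equations for a mixed BVP with variable coefficient, I: Equivalence and invertibility, J. Integral Equations Appl. 21 (2009), 499--543.

\bibitem{EM} D.J. Eyre, G.W. Milton, A fast numerical scheme for computing the response of composites using grid refinement, Eur. Phys. J. Appl. Phys. 6 (1999), 41--47.

\bibitem{FMM} E. Fabes, O. Mendez, M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{FW} C. Fresneda-Portillo, Z.W. Woldemicheal, A new family of boundary-domain integral equations for the Dirichlet problem of the diffusion equation in inhomogeneous media with $H^{-1}(\Omega)$ source term on Lipschitz domains, arXiv:2002.09694 (2020).

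\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{HMW} R. Haller-Dintelmann, H. Meinlschmidt, W. Wollner, Higher regularity for solutions to elliptic systems in divergence form subject to mixed boundary conditions, Ann. Mat. Pura Appl. 198 (2019), 1227--1241.

\bibitem{JK} D. Jerison, C.E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{Joch} F. Jochmann, An $H^s$-regularity result for the gradient of solutions to elliptic equations with mixed boundary conditions, J. Math. Anal. Appl. 238 (1999), 429--450.

\bibitem{Kel} R.B. Kellogg, On the Poisson equation with intersecting interfaces, Applicable Anal. 4 (1974/75), 101--129.

\bibitem{MMS} V. Maz'ya, M. Mitrea, T. Shaposhnikova, The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients, J. Anal. Math. 110 (2010), 167--239.

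\bibitem{MS} V. Maz'ya, T. Shaposhnikova, Theory of Sobolev Multipliers, Springer, 2009.

\bibitem{McL} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

\bibitem{Mey} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Mik} S.E. Mikhailov, Analysis of segregated boundary-domain integral equations for BVPs with non-smooth coefficient on Lipschitz domains, arXiv:1710.03595 (2017). Statement numbers refer to the version of October 2017.

\bibitem{MP} S.E. Mikhailov, C.F. Portillo, Analysis of boundary-domain integral equations based on a new parametrix for the mixed diffusion BVP with variable coefficient in an interior Lipschitz domain, arXiv:1809.02971 (2018).

\bibitem{MT} M. Mitrea, M. Taylor, Sobolev and Besov space estimates for solutions to second order PDE on Lipschitz domains in manifolds with Dini or H\"older continuous metric tensors, Comm. Partial Differential Equations 30 (2005), 1--37.

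\bibitem{Necas} J. Ne\v cas, Sur la coercivit\'e des formes sesquilin\'eaires elliptiques, Rev. Roumaine Math. Pures Appl. 9 (1964), 47--69.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sep} L. Seppecher, Generalized Morrey--Campanato estimates for elliptic equations with coefficients of integrable oscillation, arXiv:2606.20237 (2026).

\bibitem{Ser} J. Serrin, Pathological solutions of elliptic differential equations, Ann. Scuola Norm. Sup. Pisa 18 (1964), 385--387.

\end{thebibliography}
\end{document}
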